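\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\alg}{\texttt{ALG}}
\newcommand{\opt}{\texttt{OPT}}
\newcommand{\acc}{\texttt{Acc}}
\newcommand{\seq}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{One Sample Is Not Enough for the Optimal Matroid Prophet Inequality\\ Against an Almighty Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the matroid prophet inequality problem, elements with independent random values arrive one at a time, and an online algorithm selects an independent set of them. The optimal competitive ratio is $1/2$. It was recently shown that this ratio survives each of two handicaps: the algorithm may be given just one sample from each distribution, or the arrival order may be chosen by an almighty adversary who sees all values in advance. For a single item it survives both at once. We show that for matroids it does not. There is a constant $\delta>0$ such that no single-sample algorithm is $(1/2-\delta)$-competitive against an almighty adversary. The lower bound uses a graphic matroid with three vertices and eight edges, and it applies to arbitrary randomized algorithms. It holds even if each value is either zero or a number announced in advance, and even if the adversary sees neither the samples nor the algorithm's coins. As a consequence, the optimal factor of $1/2$ for matroid delegation cannot be attained by a downward-closed menu built from one sample.
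\end{abstract}

\section{Introduction}
\label{introduction}

We ask whether one sample per element is as good as full knowledge of the distributions when selecting online under a matroid constraint. In a \emph{prophet inequality}, a gambler sees independent random values one at a time and must accept or reject each on the spot. The gambler is compared with a prophet who knows all values beforehand. Half of the prophet's expected value can be guaranteed, and no more, both when a single element may be accepted \cite{KS78,SC84} and when the accepted elements must be independent in a matroid \cite{KW12}.

For a concrete picture, think of a firm with three teams and a budget for two hires, at most one per team. This is a matroid of rank two, and it is the only constraint we will need. The firm may know little about the candidates beyond one past observation of each, which is the \emph{single-sample} model of Azar, Kleinberg, and Weinberg \cite{AKW14}. The interviews may also be scheduled by a recruiter who already knows how good the candidates are. What the firm can guarantee then depends on what the arrival order is allowed to depend on:
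\begin{itemize}
\item An \emph{oblivious} adversary fixes the order before any value is drawn.
\item A \emph{value-aware} adversary chooses the order after seeing the values, but sees neither the samples nor the algorithm's coins.
\item An \emph{almighty} adversary \cite{FSZ16} chooses the order after seeing the values, the samples, and the coins.
\end{itemize}

For a single item, none of these distinctions matters. Rubinstein, Wang, and Weinberg \cite{RWW20} showed that using the largest sample as a threshold is $1/2$-competitive even against an almighty adversary. Three recent results carry parts of this theorem over to all matroids. Abdi, Banihashem, Hajiaghayi, Huang, Mittal, and Singla \cite{ABHHMS26} obtain $1/2$ from one sample against an oblivious adversary. Abdi, Banihashem, Hajiaghayi, and Mittal \cite{ABHM26} obtain $1/2$ against an almighty adversary when the distributions are known. A preprint of OpenAI \cite{OpenAI26} handles one sample and an almighty adversary together, with ratio $2^{-310}$. These results leave open whether the theorem of \cite{RWW20} extends to matroids in full: is there a $1/2$-competitive single-sample algorithm against an almighty adversary? To our knowledge, the best upper bound for this problem was the classical $1/2$.

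\subsection*{Our Results}

We answer the question in the negative.

\begin{theorem}\label{thm:main}
There are a constant $\delta>0$ and a rank-two matroid $\M$ on eight elements such that no single-sample algorithm for $\M$ is $(1/2-\delta)$-competitive against a value-aware adversary. This remains true if each element $e$ takes only the values $0$ and $v_e$, for fixed numbers $v_e$ known to the algorithm.
\end{theorem}

An almighty adversary can imitate a value-aware one, so the bound applies to it as well. The algorithm may be randomized, may use the numerical values, may react to the order it observes, and may take unlimited time. On the same matroid, the ratio $1/2$ is attainable if either the order is oblivious \cite{ABHHMS26} or the distributions are known \cite{ABHM26}. Thus the oblivious order in the first result cannot be replaced by a value-aware one, and the known distributions in the second cannot be replaced by a sample.

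The matroid $\M$ is a triangle with parallel edges, so the theorem already holds for graphic matroids and for laminar matroids. Its rank and its number of parallel classes are as small as possible. Indeed, on a loopless matroid with at most two parallel classes, we can run the algorithm of \cite{RWW20} separately in each class. In Section~\ref{delegation} we derive a matching impossibility for delegation from a single sample.

The proof rests on the fact that a ratio of exactly $1/2$ leaves almost no freedom. A rare and enormous value may be hiding in any parallel class, so the algorithm must leave each class unspanned half of the time. On the other hand, a large sampled value may be deterministic, so the algorithm must accept it half of the time. We show that these two requirements force certain acceptances and certain rejections to happen with probability one. We then exhibit an instance on which the forced decisions leave the most valuable element with an acceptance probability of at most $47/96$.

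The result is a separation and not a determination of the optimal ratio. We obtain $\delta$ by a compactness argument and give no numerical value for it. The loss of $1/96$ above occurs in a limiting problem, and is not a bound on $\delta$.

\subsection*{Further Related Work}

Single-sample guarantees for special classes of matroids, including graphic and laminar matroids, appear in \cite{AKW14,CDF22}. For uniform matroids, a static threshold computed from one sample attains $1/2$; see Pashkovich and Sayutina \cite{PS23} for rank two and Nuti and Westbrook \cite{NW24} for all ranks. With polylogarithmically many samples, the ratio $1/4-\varepsilon$ is attainable on all matroids against an almighty adversary \cite{FLT24,FSZ26}.

Two ingredients of our proof are standard. The rare enormous value comes from the classical two-element example showing that $1/2$ is tight. Rapidly increasing values are the usual way to turn a guarantee on expected value into one on the probability of accepting the best element. Our Lemma~\ref{lem:forced} can be read as a partial converse to \cite{RWW20}: in certain situations, every optimal algorithm must accept when their threshold rule does.

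\section{Preliminaries}
\label{preliminaries}

\subsection{Matroids of Rank Two}

A loopless matroid of rank two is given by a partition of its ground set into at least two \emph{parallel classes}. A set is independent if it has at most two elements and no two of them lie in the same class. An independent set $I$ \emph{spans} a class if it contains an element of that class or if $|I|=2$. Once the accepted set spans a class, no further element of that class can be accepted. We write $I+e$ for $I\cup\{e\}$ and $[5]$ for $\{1,\dots,5\}$.

\subsection{Single-Sample Prophet Inequalities}

An \emph{instance} assigns to each element of a known matroid a distribution on $\mathbb R_{\ge0}$. The algorithm is not told these distributions. It first receives one \emph{sample} from each of them. Then a \emph{value} is drawn from each of them, with all samples and values mutually independent. The elements arrive one at a time. On each arrival the algorithm learns the element and its value, and irrevocably accepts or rejects it. The accepted set must always be independent.

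Let $\alg$ be the total value accepted, and let $\opt$ be the maximum total value of an independent set. A value-aware adversary is a function from value vectors to arrival orders. An algorithm is \emph{$\alpha$-competitive} on a family of instances if $\E[\alg]\ge\alpha\cdot\E[\opt]$ for every instance in the family and every such function. From now on, competitiveness always refers to value-aware adversaries.

\section{A Finite Model}
\label{model}

In this section we describe the hard instances. We then reduce Theorem~\ref{thm:main} to a statement about five elements in which numerical values no longer appear.

\subsection{The Matroid and the Instances}

The matroid $\M$ has rank two and parallel classes
\[
    A=\{1,2,4,g_A\},\qquad B=\{3,g_B\},\qquad C=\{5,g_C\}.
\]
It is the graphic matroid of a triangle whose sides have multiplicities four, two, and two. We call $g_A,g_B,g_C$ the \emph{guards}.

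For an integer $K\ge2$, put $v_i=K^i$ for $i\in[5]$ and $v_g=K^{15}$ for each guard $g$. Let $\mathcal D_K$ be the family of instances in which every element $e$ has value $v_e$ with some probability and value $0$ otherwise. Note that the elements of $[5]$ are numbered in increasing order of value. An element is \emph{sampled} if its sample is nonzero, and \emph{active} if its value is nonzero.

\subsection{Policies and Scenarios}

Our adversaries will present the active elements of $[5]$ before all other elements. The following definition records how an algorithm behaves during this phase when no guard is sampled.

\begin{definition}[Policy]
A \emph{deterministic policy} takes a set $S\subseteq[5]$ and a sequence $\sigma$ of distinct elements of $[5]$, and accepts or rejects each element of $\sigma$ in turn. Each decision may depend only on $S$ and on the part of $\sigma$ seen so far. The accepted set, denoted $\acc(S,\sigma)$, must be independent in $\M$. A \emph{policy} is a probability distribution over the finitely many deterministic policies.
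\end{definition}

A policy does not know where the sequence will end. In particular, it cannot tell whether an element that has not yet appeared is inactive or merely late. We write sequences in angle brackets, as in $\seq{3,1,5}$.

\begin{definition}[Scenario]
A \emph{scenario} consists of a vector $\rho\in[0,1]^5$ and an ordering $\sigma(X)$ of each set $X\subseteq[5]$. In a scenario, the sampled set $S$ and the active set $X$ are drawn independently, each containing every $i$ independently with probability $\rho_i$. The policy then accepts $\acc(S,\sigma(X))$.

An element $z$ with $\rho_z>0$ is \emph{exposed} in $\rho$ if one of the following holds:
\begin{itemize}
\item no element $u>z$ has $\rho_u>0$;
\item exactly one element $u>z$ has $\rho_u>0$, this element has $\rho_u=1$, and it is not parallel to $z$.
\end{itemize}
An element is exposed in a set $S$ if it is exposed in the indicator vector of $S$.
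\end{definition}

\begin{definition}[Balanced policy]
A policy is \emph{balanced} if the following hold in every scenario:
\begin{enumerate}
\item[(B1)] Each of the classes $A,B,C$ is spanned by the accepted set with probability at most $1/2$.
\item[(B2)] Each exposed element $z$ is accepted with probability at least $\rho_z/2$.
\end{enumerate}
\end{definition}

\subsection{From Algorithms to Balanced Policies}

\begin{proposition}\label{prop:reduction}
Suppose that for every integer $K\ge2$ some single-sample algorithm is $(1/2-K^{-5})$-competitive on $\mathcal D_K$. Then a balanced policy exists.
\end{proposition}
\begin{proof}
Fix $K$, let $\varepsilon=K^{-5}$, and take the algorithm for $\mathcal D_K$. It induces a policy $\pi_K$ as follows. Given $S$ and $\sigma$, we hand the algorithm the samples $v_i$ for $i\in S$ and zero samples for all other elements. We then present the elements $i$ of $\sigma$ with values $v_i$. Fix a scenario $(\rho,\sigma(\cdot))$. We show that $\pi_K$ satisfies (B1) and (B2) in this scenario up to errors that vanish with $K$.

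For (B1), fix a class with guard $g$, and let $s$ be the probability that $\pi_K$ spans it. Consider the instance in which each $i\in[5]$ is active with probability $\rho_i$, the guard $g$ is active with probability $\varepsilon$, and the other guards are never active. The adversary presents $\sigma(X)$, then $g$, then the remaining elements. The guard is sampled with probability $\varepsilon$. If it is not sampled, the algorithm follows $\pi_K$ until $g$ arrives, independently of the value of $g$. Hence $g$ is both active and accepted with probability at most $\varepsilon(\varepsilon+1-s)$. The elements of $[5]$ contribute at most $2K^5$, and $\E[\opt]\ge\varepsilon K^{15}=K^{10}$. Therefore
\[
    \left(\tfrac12-\varepsilon\right)K^{10}\le 2K^5+K^{10}(\varepsilon+1-s),
\]
which gives
\begin{equation}\label{eq:span}
    s\le\tfrac12+4\varepsilon.
\end{equation}

For (B2), let $z$ be exposed, and let $x$ be the probability that $\pi_K$ accepts it. Consider the instance with probabilities $\rho$ and no active guards, in which the adversary presents $\sigma(X)$ first. Accepted elements smaller than $z$ contribute at most $2K^{z-1}$. If no element larger than $z$ has positive probability, then
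\[
    \left(\tfrac12-\varepsilon\right)\rho_zK^z\le xK^z+2K^{z-1}.
\]
Otherwise, let $u$ be the unique such element. It is always active and is not parallel to $z$, so $\E[\opt]\ge K^u+\rho_zK^z$. Accepting $u$ spans its class, so by \eqref{eq:span} it is accepted with probability at most $1/2+4\varepsilon$. Thus
\[
    \left(\tfrac12-\varepsilon\right)\left(K^u+\rho_zK^z\right)\le\left(\tfrac12+4\varepsilon\right)K^u+xK^z+2K^{z-1}.
\]
Since $\varepsilon K^{u-z}\le1/K$, in both cases we get
\begin{equation}\label{eq:accept}
    x\ge\rho_z/2-8/K.
\end{equation}

The policies form a finite-dimensional simplex, so some subsequence of $(\pi_K)$ converges. In any fixed scenario, $s$ and $x$ are linear functions of the policy. By \eqref{eq:span} and \eqref{eq:accept}, the limit is balanced.
\end{proof}

\section{Forced Decisions}
\label{forced}

Throughout this section we fix a balanced policy. We first collect three ways of applying (B1) and (B2). We then use them to identify decisions that the policy must make with probability one.

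\subsection{Basic Consequences}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(a)] Let $z$ be exposed in a set $S$, and let $\sigma$ be a sequence of distinct elements of $S$ that includes $z$. Then $\Pr[z\in\acc(S,\sigma)]\ge1/2$.
\item[(b)] Let $\rho_z=0$, and suppose that $z$ becomes exposed when $\rho_z$ is made positive. For each $X\subseteq[5]\setminus\{z\}$, let $\tau(X)$ be an ordering of $X+z$. If $S$ and $X$ are drawn independently according to $\rho$, then $\Pr[z\in\acc(S,\tau(X))]\ge1/2$.
\item[(c)] Suppose that in some scenario an element $u$ is accepted with probability at least $1/2$. Then, in that scenario, the probability of accepting two elements that both differ from $u$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), extend $\sigma$ to an ordering of $S$ and apply (B2) with $\rho$ equal to the indicator vector of $S$.

For (b), let $x$ be the probability in question. Raise $\rho_z$ to $\theta>0$, and use the ordering $\tau(X\setminus\{z\})$ whenever $z$ is active. Given that $z$ is active, it is accepted with probability at most $\theta+(1-\theta)x$, since it is sampled with probability $\theta$. By (B2) this is at least $1/2$. Now let $\theta\to0$.

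For (c), the event that $u$ is accepted and the event that two other elements are accepted are disjoint, because the rank is two. In both events the class of $u$ is spanned. By (B1) their probabilities sum to at most $1/2$.
\end{proof}

\subsection{Forced Acceptances}

Suppose that one sampled element $u$ is set aside, so that the elements of a set $Z$ compete for the one remaining slot. The next lemma says that the policy must fill this slot whenever it sees an element of $Z$ that beats all the sampled ones. We need it in three settings:
\begin{center}
\begin{tabular}{llll}
(I) & $u=3$, & $Z=\{1,2,4\}$, & $u$ arrives first;\\
(II) & $u=3$, & $Z=\{1,2,4\}$, & $u$ arrives last;\\
(III) & $u=5$, & $Z=\{1,2,3,4\}$, & $u$ arrives last.
\end{tabular}
\end{center}
In each setting, call a subset of $Z$ \emph{rooted} if it contains $1$. For rooted sets $S'$ and $X'$, the \emph{run on $(S',X')$} has sampled set $S'+u$. It presents the elements of $X'$ in increasing order, with $u$ before or after them as specified.

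\begin{lemma}\label{lem:forced}
In each of the three settings, if $S'$ and $X'$ are rooted and $\max X'>\max S'$, then the run on $(S',X')$ accepts an element of $X'$ with probability one.
\end{lemma}
\begin{proof}
We first check that, with probability one, every run accepts at most one element of $Z$. In (I) and (II) this holds because $Z\subseteq A$. For (III), consider the scenario with $\rho_1=\rho_5=1$ and $\rho_2=\rho_3=\rho_4=1/2$, in which elements arrive in increasing order. Element $5$ is exposed, so (B2) and Lemma~\ref{lem:basic}(c) show that two elements of $Z$ are accepted with probability zero. Every pair of rooted sets occurs in this scenario with positive probability, which proves the claim.

Let $f(S',X')$ be the probability that the run on $(S',X')$ accepts an element of $X'$. For $z\in Z$, let $F(z)$ be the average of $f(S',X')$ over all pairs of rooted subsets of $\{i\in Z:i\le z\}$. We prove the following two statements by induction on $z\in Z$:
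\begin{enumerate}
\item[(i)] $f(S',X')=1$ whenever $\max X'=z>\max S'$;
\item[(ii)] $F(z)\ge1/2$.
\end{enumerate}
For $z=1$, statement (i) is vacuous. Statement (ii) follows from Lemma~\ref{lem:basic}(a), since $1$ is exposed in $\{1,u\}$.

Now let $z>1$, and let $y$ be its predecessor in $Z$. Define $\rho$ by $\rho_1=\rho_u=1$, by $\rho_i=1/2$ for $i\in Z$ with $1<i\le y$, and by $\rho_i=0$ for all other $i$. Drawing the sampled and active sets from $\rho$ amounts to drawing independent uniformly random rooted sets $S',X'\subseteq\{i\in Z:i\le y\}$. Element $z$ is exposed as soon as $\rho_z$ is made positive, because the only larger element that can have positive probability is $u$, and $u$ is not parallel to $z$.

Consider the run on $(S',X'+z)$. It accepts $z$ with probability at least $1/2$, by Lemma~\ref{lem:basic}(b). The elements of $X'$ arrive before $z$, so it accepts one of them with probability $F(y)\ge1/2$. These two events intersect with probability zero. Hence the average of $f(S',X'+z)$ is $1$, and so every term of this average equals $1$. This proves (i).

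For (ii), split the average $F(z)$ into four equally likely cases.
\begin{itemize}
\item If $z$ is in neither set, the average of $f$ is $F(y)\ge1/2$.
\item If $z$ is in both sets, the average is at least $1/2$, by (B2) with $\rho_z$ raised to $1$.
\item If $z$ is active but not sampled, then $f=1$ by (i).
\item If $z$ is sampled but not active, then $f\ge0$.
\end{itemize}
Thus $F(z)\ge\frac14\left(\frac12+\frac12+1+0\right)=\frac12$.
\end{proof}

\subsection{Forced Rejections}

Accepting two elements spans all three classes. The next two lemmas show that the policy often cannot afford this. In the first, the class that must be protected is $B$.

\begin{lemma}\label{lem:protectB}
Let $S$ be $\{1,3\}$ or $\{1,2,3\}$, and let $\sigma$ be $\seq{3,1,5}$ or $\seq{3,1,2,5}$. Then the probability that $\acc(S,\sigma)$ contains both $5$ and an element of $A$ is zero.
\end{lemma}
\begin{proof}
Consider the scenario with $\rho_1=\rho_3=1$, $\rho_2=\rho_5=1/2$, and $\rho_4=0$. Element $3$ arrives first, followed by the other active elements in increasing order. Element $3$ is exposed in every possible sampled set. By Lemma~\ref{lem:basic}(a), applied to the sequence $\seq{3}$, it is accepted with probability at least $1/2$. By Lemma~\ref{lem:basic}(c), two elements other than $3$ are accepted with probability zero. Each pair $(S,\sigma)$ in the statement occurs in this scenario with positive probability.
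\end{proof}

In the second lemma, the class that must be protected is $A$. The adversary looks at whether element $4$ is active. If it is, the adversary uses it to force the policy to span $A$. This exhausts the allowance given by (B1), leaving nothing for the case in which $4$ is sampled but does not show up.

\begin{lemma}\label{lem:protectA}
Let $S$ be $\{1,3,4\}$ or $\{1,2,3,4\}$, and let $\sigma$ be $\seq{3,1,5}$ or $\seq{3,1,2,5}$. Then the probability that $\acc(S,\sigma)$ contains both $3$ and $5$ is zero.
\end{lemma}
\begin{proof}
For $\lambda\in(0,1)$, consider the scenario with $\rho_1=\rho_3=1$, $\rho_2=\rho_5=1/2$, and $\rho_4=\lambda$. If $4$ is active, the order begins with $\seq{1,4}$. Otherwise it begins with $3$. In both cases the remaining active elements follow in increasing order. We bound the probability that $A$ is spanned from below, in three disjoint cases.

\emph{Element $4$ is sampled and active.} This has probability $\lambda^2$. Every possible sampled set contains $1$ and $4$, and $4$ is exposed in it. By Lemma~\ref{lem:basic}(a), applied to $\seq{1,4}$, element $4$ is accepted with conditional probability at least $1/2$.

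\emph{Element $4$ is active but not sampled.} This has probability $\lambda(1-\lambda)$. We apply Lemma~\ref{lem:forced} with $X'=\{1,4\}$. If $5$ is not sampled, we use setting (II), with $S'$ equal to $\{1\}$ or $\{1,2\}$. If $5$ is sampled, we use setting (III), with $S'$ equal to $\{1,3\}$ or $\{1,2,3\}$. The run in that lemma has the same sampled set as ours and also begins with $\seq{1,4}$, so it makes the same first two decisions. Hence $1$ or $4$ is accepted with probability one, and $A$ is spanned.

\emph{Element $4$ is sampled but not active.} This has probability $\lambda(1-\lambda)$. Let $x$ be the conditional probability that $A$ is spanned. It does not depend on $\lambda$.

By (B1),
\[
    \frac{\lambda^2}{2}+\lambda(1-\lambda)(1+x)\le\frac12,
    \qquad\text{that is,}\qquad
    x\le\frac{1-\lambda}{2\lambda}.
\]
Letting $\lambda\to1$ gives $x=0$. Each pair $(S,\sigma)$ in the statement occurs with positive probability in the third case, and accepting both $3$ and $5$ spans $A$.
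\end{proof}

\section{Single-Sample Impossibility}
\label{impossibility}

\subsection{Balanced Policies Do Not Exist}

Single-sample guarantees typically rest on a symmetry. An element does harm when it is active but not sampled, and the algorithm makes up for this in the equally likely event that it is sampled but not active. We now build a scenario in which element $4$ can block element $5$ in the first event, while Lemma~\ref{lem:protectA} forbids any compensation in the second.

\begin{proposition}\label{prop:nobalanced}
There is no balanced policy.
\end{proposition}
\begin{proof}
Suppose that a balanced policy exists. Draw $S$ and $X$ independently according to
\[
    \rho_1=\rho_3=1,\qquad \rho_2=\tfrac12,\qquad \rho_4=\tfrac16,\qquad \rho_5=0.
\]
Order $X+5$ as follows:
\[
    \tau(X)=
    \begin{cases}
        \seq{3,1,5} & \text{if } 2\notin X \text{ and } 4\notin X,\\
        \seq{3,1,4,5} & \text{if } 2\notin X \text{ and } 4\in X,\\
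        \seq{3,1,2,5}, \text{ followed by $4$ if } 4\in X, & \text{if } 2\in X.
    \end{cases}
\]
By Lemma~\ref{lem:basic}(b), element $5$ is accepted with probability at least $1/2$.

The decision on $5$ depends only on $S$ and on the sequence up to $5$, and these two are independent. We claim that the table below bounds the conditional probability of accepting $5$ from above. The probability of each row and column is given in parentheses.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll|ccc}
 & & $\seq{3,1,5}$ & $\seq{3,1,4,5}$ & $\seq{3,1,2,5}$\\
\multicolumn{2}{l|}{Sampled set $S$} & $(5/12)$ & $(1/12)$ & $(1/2)$\\
\hline
$\{1,3\}$ & $(5/12)$ & $1/2$ & $1/2$ & $0$\\
$\{1,2,3\}$ & $(5/12)$ & $1$ & $1/2$ & $1/2$\\
$\{1,3,4\}$ or $\{1,2,3,4\}$ & $(1/6)$ & $1/2$ & $1$ & $1/2$
\end{tabular}
\end{center}
The entries equal to $1$ are trivial. For the others, note that $3$ arrives first and is exposed in all four sampled sets. By Lemma~\ref{lem:basic}(a), it is accepted with probability at least $1/2$ in every cell.

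\emph{First two rows, first and last columns.} By Lemma~\ref{lem:protectB}, element $5$ is accepted only if no element of $A$ is accepted.
\begin{itemize}
\item For $S=\{1,3\}$ and $\seq{3,1,5}$, element $1$ is exposed in $S$. By Lemma~\ref{lem:basic}(a), applied to $\seq{3,1}$, it is accepted with probability at least $1/2$.
\item For $S=\{1,2,3\}$ and $\seq{3,1,2,5}$, element $2$ is exposed in $S$. By Lemma~\ref{lem:basic}(a), applied to $\seq{3,1,2}$, it is accepted with probability at least $1/2$.
\item For $S=\{1,3\}$ and $\seq{3,1,2,5}$, one of $1$ and $2$ is accepted with probability one. This is Lemma~\ref{lem:forced} in setting (I), with $S'=\{1\}$ and $X'=\{1,2\}$.
\end{itemize}

\emph{First two rows, middle column.} Apply Lemma~\ref{lem:forced} in setting (I), with $X'=\{1,4\}$ and with $S'$ equal to $\{1\}$ or $\{1,2\}$. It shows that one of $1$ and $4$ is accepted with probability one. Since the rank is two, $5$ can then be accepted only if $3$ was rejected, which has probability at most $1/2$.

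\emph{Last row, first and last columns.} By Lemma~\ref{lem:protectA}, element $5$ is accepted only if $3$ was rejected, which again has probability at most $1/2$.

This establishes the table. Its three rows have weighted averages $6/24$, $17/24$, and $13/24$. Therefore $5$ is accepted with probability at most
\[
    \frac{5}{12}\cdot\frac{6}{24}+\frac{5}{12}\cdot\frac{17}{24}+\frac16\cdot\frac{13}{24}=\frac{47}{96}<\frac12,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:reduction} and~\ref{prop:nobalanced}, there is an integer $K\ge2$ for which no single-sample algorithm is $(1/2-K^{-5})$-competitive on $\mathcal D_K$. Take $\delta=K^{-5}$. The algorithms in Proposition~\ref{prop:reduction} were allowed to depend on $K$, so knowing the numbers $v_e$ does not help.
\end{proof}

The same bound holds for every matroid that has $\M$ as a restriction: give all other elements value zero and present them last.

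\subsection{Delegation from a Single Sample}
\label{delegation}

Orders that depend on the values arise naturally in delegation \cite{KK18,BD21,BHKS25}. Here a principal commits to a \emph{menu} of acceptable solutions. Each solution is a set of element--value pairs whose elements form an independent set, and the empty solution is always acceptable. An agent sees the realized values and proposes an acceptable solution consistent with them. The agent maximizes the sum of its own positive utilities for the elements, which may depend on the realized values. The principal receives the total value of the proposal.

When the distributions are known, a downward-closed menu guarantees the principal half of $\E[\opt]$ on every matroid \cite{ABHM26}. Using the familiar correspondence between such menus and greedy online rules \cite{BD21,BHKS25}, we see that one sample does not suffice for this.

\begin{corollary}
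Let $\M$ and $\delta$ be as in Theorem~\ref{thm:main}. No rule that maps a single sample to a possibly random downward-closed menu guarantees the principal $(1/2-\delta)\cdot\E[\opt]$ for all instances and all agents.
\end{corollary}
\begin{proof}
Such a rule defines a single-sample online algorithm, which accepts an arriving element whenever the resulting solution is still on the menu. Given a value-aware adversary, let the agent have utility $2^{-j}$ for the element that this adversary places in position $j$. The agent's unique best proposal is the lexicographically first acceptable solution. Since the menu is downward-closed, this is exactly the set that the online algorithm accepts. So the algorithm would be $(1/2-\delta)$-competitive, contradicting Theorem~\ref{thm:main}.
\end{proof}

\section{Open Questions}
\label{open-questions}

Theorem~\ref{thm:main} rules out the ratio $1/2$, but several nearby questions remain.
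\begin{itemize}
\item What is the optimal single-sample ratio against an almighty adversary? It would already be interesting to determine it for matroids of rank two.
\item Is there a fixed number of samples that gives exactly $1/2$ on every matroid? Our proof uses that an element is as likely to be sampled as to be active. This fails as soon as there are two samples.
\item Our adversary looks at values before it reveals them. Does one sample give $1/2$ against an adaptive adversary that sees only the values that have already arrived?
\item Which matroids admit a $1/2$-competitive single-sample algorithm against an almighty adversary? Our argument relies on parallel elements, and we do not know the answer for simple matroids.
\end{itemize}

\end{document}
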